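# A short proof of the pentagonal number recurrences for $p(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez, Ono, Saad and Singh extended Euler's recurrence for $p(n)$ to an infinite family involving Hecke traces of twisted Dirichlet series. We prove their theorem using only calculus and the basic theory of modular forms of level one. The main observation is that the polynomials in the recurrence and the weights in the Hecke trace are the even and odd parts of one polynomial, a multiple of $(b+z)^{k-1}((k-1)z-b)$. Its zero of order $k-1$ evaluates the required integral.

## 1. Introduction

### The theorem

Fix an integer $\nu\ge2$ and put $k=2\nu$. Let $p(n)$ be the partition function, with $p(0)=1$ and $p(n)=0$ for $n<0$. Put
$$
\omega(h)=\frac{3h^2+h}{2},\qquad \chi=\left(\frac{12}{\cdot}\right),\qquad C=\frac{k-1}{2^{k-2}}\left(\frac{(k-2)!}{(\nu-1)!}\right)^2 .
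$$
The following definitions are those of [GOSS]. First,
$$
g_\nu(n,h)=C\sum_{r=0}^{\nu}(-1)^{\nu+r}\frac{k-2r-1}{(2r)!\,(k-2r)!}\,(6h+1)^{2r}\bigl(24n-(6h+1)^2\bigr)^{\nu-r}.
$$
For $0\le j\le\nu-2$ and $m\ge0$, writing $(x)^{\overline j}$ for the rising factorial, put
$$
\beta(\nu,j,m)=\frac{(-1)^{j+1}\Gamma(\nu-\frac12)\Gamma(\nu+\frac12)}{2\sqrt\pi\,\Gamma(\frac52)}\left(\frac6\pi\right)^{k-1}\frac{(k+m-2)!}{j!\,m!\,(k-j-2)!}\cdot\frac{(\nu-j-1)^{\overline\nu}\,(\frac32)^{\overline j}}{(-\frac12-j)^{\overline\nu}\,(\frac52)^{\overline j}}.
$$
Let $f=\sum_{N\ge1}a_f(N)q^N$ run over the normalized cuspidal Hecke eigenforms of weight $k$ on $\mathrm{SL}_2(\mathbb Z)$. Write $A_f(b)=\chi(b)\,a_f\bigl(\frac{b^2-1}{24}\bigr)$, understood to be $0$ if $b=1$ or $\gcd(b,6)>1$. Define
$$
D(f;s)=\sum_{b\ge1}\frac{A_f(b)}{b^s},\qquad D_f=\sum_{j=0}^{\nu-2}\sum_{m\ge0}\beta(\nu,j,m)\,D(f;k+1+2j+2m),
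$$
$$
\operatorname{Tr}_k(n)=\sum_f a_f(n)\frac{D_f}{\langle f,f\rangle},\qquad\text{where}\quad \langle F,f\rangle=\iint_{\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H}F\,\overline f\,y^{k-2}\,dx\,dy .
$$

**Theorem** ([GOSS, Theorem 1.4 and Corollary 1.2]). *For all $\nu\ge2$ and $n\ge1$, the series $D_f$ converge absolutely, $g_\nu(n,0)\ne0$, and*
$$
p(n)=\frac1{g_\nu(n,0)}\Biggl(-\frac{4\nu}{B_{2\nu}}\binom{2\nu-2}{\nu-2}\sigma_{2\nu-1}(n)+\operatorname{Tr}_{2\nu}(n)+\sum_{h\in\mathbb Z\setminus\{0\}}(-1)^{h+1}g_\nu(n,h)\,p(n-\omega(h))\Biggr).
$$

Here $B_{2\nu}$ is a Bernoulli number and $\sigma_{2\nu-1}(n)=\sum_{d\mid n}d^{2\nu-1}$. For $\nu\in\{2,3,4,5,7\}$ the trace is an empty sum.

### Previous work and what is new

The only earlier proof that I know is the one in [GOSS]. Its method was adapted to 3-colored partitions by Bhowmik, Tsai and Ye [BTY], and to partitions with congruence conditions by Raji and Saad [RS]. Bringmann, Craig and Ono [BCO] applied the theorem to $p(n)$ modulo primes.

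We keep the plan of [GOSS], which is to compute the inner product of $f$ with a Rankin–Cohen bracket of $1/\eta$ and $\eta$ by unfolding. We replace both of the hard steps.

1. **The integral.** In [GOSS, Lemmas 3.6, 3.7, 3.11–3.13] it is evaluated using derivative formulas for Whittaker functions, a tabulated ${}_2F_1$ integral, Euler's transformation and the Pfaff–Saalschütz summation. Here it follows in a few lines from the binomial identity (3); see Lemma 3. This is the main new idea. It also explains the constants $\beta(\nu,j,m)$: up to a simple factor, they are Rankin–Cohen coefficients at half-integral index.

2. **The series for $1/\eta$.** In [GOSS, §§3.1–3.2] it is derived from the Fourier expansion of Maass–Poincaré series and a uniqueness theorem for harmonic Maass forms. Lemma 2 proves it directly from $M_2=0$ and $M_0=\mathbb C$. No Kloosterman sums, Bessel functions or formula for the multiplier of $\eta$ are needed.

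We also justify the unfolding, which is carried out formally in [GOSS, Lemma 3.8]. No lemma of [GOSS] is assumed.

## 2. Standard facts

Write $\tau=x+iy$ and $q=e^{2\pi i\tau}$, and let $\partial_\tau,\partial_{\bar\tau}$ be the Wirtinger derivatives. For $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with bottom row $(c,d)$, put $J=c\tau+d$. Fix a branch of $J^{1/2}$ and set $(U|_\kappa\gamma)(\tau)=J^{-\kappa}U(\gamma\tau)$ for $\kappa\in\frac12\mathbb Z$.

Sums $\sum_\gamma$ run over $\Gamma_\infty\backslash\mathrm{SL}_2(\mathbb Z)$, where $\Gamma_\infty$ is the subgroup with $c=0$. The sum $\sum_\gamma|J|^{-5/2}$ converges locally uniformly and is bounded for $y\ge1$. Implied constants may depend on $\nu$ and $f$.

We use the following textbook facts (see, for example, [CS]).

- The function $\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$ satisfies
$$
\eta=\sum_{h\in\mathbb Z}(-1)^hq^{(6h+1)^2/24}=\sum_{b\ge1}\chi(b)q^{b^2/24},\qquad \frac1\eta=\sum_{m\ge0}p(m)q^{m-1/24}.
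$$
Also $\eta|_{1/2}\gamma=\varepsilon_\gamma\eta$ with $|\varepsilon_\gamma|=1$, so $y^{1/4}|\eta|$ is invariant and bounded.

- The spaces of level one modular forms satisfy $M_0=\mathbb C$ and $M_2=0$. The space $M_k$ is spanned by $E_k=1-\frac{2k}{B_k}\sum_{n\ge1}\sigma_{k-1}(n)q^n$ and the eigenforms $f$. These are mutually orthogonal and have real coefficients. Each $y^\nu|f|$ is bounded.

The last bound and Parseval's identity at $y=1/X$ give $\sum_{N\le X}a_f(N)^2\ll X^k$. By Cauchy–Schwarz, $\sum_{T\le b<2T}|A_f(b)|\ll T^{k+1/2}$. Hence
$$
\sum_b|A_f(b)|\,b^{-k-1}<\infty. \tag{1}
$$

## 3. A binomial identity

For $0\le\ell\le k$ put $\lambda_\ell=\dfrac{C\,(\ell-1)}{\ell!\,(k-\ell)!}$, and define
$$
G(b,w)=\sum_{r=0}^{\nu}\lambda_{2r}\,b^{k-2r}w^r,\qquad Q(b,w)=\sum_{j=0}^{\nu-2}\lambda_{2j+3}\,b^{k-2j-3}w^j. \tag{2}
$$
Apply $z\frac{d}{dz}-1$ to the binomial expansion of $\frac{C}{k!}(b-z)^k$. Since $\lambda_1=0$, the result is
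$$
\boxed{\,G(b,z^2)-z^3Q(b,z^2)=-\frac{C}{k!}\,(b-z)^{k-1}\bigl(b+(k-1)z\bigr).\,} \tag{3}
$$
We now express the constants of the theorem in this notation.

**The polynomials $g_\nu$.** Replacing $r$ by $\nu-r$ in the definition gives
$$
g_\nu(n,h)=G\bigl(6h+1,\ (6h+1)^2-24n\bigr). \tag{4}
$$
As observed in [GOSS], $\frac{k!}{C}G(1,w)$ has integer coefficients and constant term $-1$. Its only possible integer roots are $\pm1$, so $g_\nu(n,0)=G(1,1-24n)\neq0$ for $n\ge1$.

**The Eisenstein coefficient.** Taking $b=1$ and $z=\pm1$ in (3) gives
$$
G(1,1)=Q(1,1)=\frac{C\,2^{k-2}(k-2)}{k!}=\binom{k-2}{\nu-2}. \tag{5}
$$

**The weights $\beta$.** The duplication formula $\Gamma(r+1)\Gamma(r+\frac12)=\sqrt\pi\,4^{-r}(2r)!$ gives $\Gamma(\nu-\frac12)\Gamma(\nu+\frac12)=2\pi\,4^{-\nu}C$. Applying it twice more, we get
$$
\lambda_{2r}=\frac{\Gamma(\nu-\frac12)\,\Gamma(\nu+\frac12)}{\Gamma(r+1)\,\Gamma(r-\frac12)\,\Gamma(\nu-r+1)\,\Gamma(\nu-r+\frac12)}\qquad(2r=0,2,3,4,\dots,k). \tag{6}
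$$
In the definition of $\beta$, substitute $\Gamma(\frac52)(\frac52)^{\overline j}=\Gamma(j+\frac52)$ and
$$
(\nu-j-1)^{\overline\nu}=\frac{(k-j-2)!}{(\nu-j-2)!},\qquad (-\tfrac12-j)^{\overline\nu}=(-1)^{j+1}(\tfrac32)^{\overline j}\,\frac{\Gamma(\nu-j-\frac12)}{2\sqrt\pi}.
$$
The second formula separates the negative factors from the positive ones. Comparing with (6) at $r=j+\frac32$ gives
$$
\beta(\nu,j,m)=\left(\frac6\pi\right)^{k-1}\frac{(k+m-2)!}{m!}\,\lambda_{2j+3}>0 .
$$
Since $\sum_{m\ge0}\frac{(k+m-2)!}{m!}b^{-2m}=(k-2)!\,(1-b^{-2})^{1-k}$ for $b>1$, it follows that
$$
D_f=\left(\frac6\pi\right)^{k-1}\sum_{b\ge5}A_f(b)\,\frac{(k-2)!\,Q(b,1)}{(b^2-1)^{k-1}}. \tag{7}
$$
The last fraction is $O(b^{-k-1})$. So (1) and the positivity of $\beta$ give the absolute convergence of $D_f$ and justify the rearrangement.

## 4. Three lemmas

Put $\partial=\frac{12}{\pi i}\partial_\tau$, so that $\partial q^{n/24}=n\,q^{n/24}$. For smooth functions $U,V$ on $\mathbb H$, define
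$$
[U,V]=\sum_{r=0}^\nu\lambda_{2r}\,(-\partial)^rU\cdot\partial^{\nu-r}V .
$$
By (6), this is a multiple of the $\nu$th Rankin–Cohen bracket in weights $-\frac12$ and $\frac12$. Its covariance is classical [C, Theorem 7.1]. For completeness we recall the generating series proof (see [Z]).

**Lemma 1.** $[\,U|_{-1/2}\gamma,\ V|_{1/2}\gamma\,]=[U,V]\big|_k\gamma$.

*Proof.* For $\kappa=\pm\frac12$, the chain rule and induction on $r$ give
$$
\partial_\tau^r(U|_\kappa\gamma)=\sum_{j=0}^r\binom rj\frac{\Gamma(r+\kappa)}{\Gamma(j+\kappa)}(-c)^{r-j}J^{-\kappa-r-j}\,(\partial_\tau^jU)(\gamma\tau).
$$
Thus replacing $U$ by $U|_\kappa\gamma$ turns the formal series $U_\kappa(\tau,X)=\sum_{r\ge0}\frac{\partial_\tau^rU}{r!\,\Gamma(r+\kappa)}X^r$ into $J^{-\kappa}e^{-cX/J}\,U_\kappa(\gamma\tau,X/J^2)$. The exponentials cancel in the product $U_{-1/2}(\tau,-X)\,V_{1/2}(\tau,X)$. By (6), the coefficient of $X^\nu$ in this product is a fixed nonzero multiple of $[U,V]$. ∎

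Now put $t=\pi y/6$, so that $|q^{1/24}|^2=e^{-t}$ and $\partial t=-1$. Define
$$
u(t)=\sum_{m\ge0}\frac{t^{m+3/2}}{\Gamma(m+\frac52)},\qquad \delta(\tau)=\overline{q^{1/24}}\;u(t).
$$
Up to a constant factor, $\delta$ is the function averaged in [GOSS]. Since $u'-u=t^{1/2}/\Gamma(\frac32)$ and $u(0)=0$, we also have
$$
\delta(\tau)=\frac{q^{-1/24}}{\Gamma(\frac32)}\int_0^ts^{1/2}e^{-s}\,ds. \tag{8}
$$

The proof of the next lemma is an elementary form of the duality between weights $-\frac12$ and $\frac52$; compare [BF] and [PW].

**Lemma 2.** *We have $\sum_\gamma(\eta\delta)(\gamma\tau)=1$. The series may be differentiated termwise any number of times.*

*Proof.* The function $\eta\delta$ has period $1$, so the terms are well defined. Write $\delta=y^{3/2}\Phi$. Then $\Phi$ is $\overline{q^{1/24}}$ times an entire function of $y$, so $\Phi$ and each of its partial derivatives are bounded when $y$ is bounded. We have
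$$
(\eta\delta)(\gamma\tau)=\varepsilon_\gamma\,\eta(\tau)\,y^{3/2}\,J^{1/2}|J|^{-3}\,\Phi(\gamma\tau).
$$
Here $\operatorname{Im}\gamma\tau\le\max(y,1/y)$, $\partial_\tau(\gamma\tau)=J^{-2}$ and $|c/J|\le1/y$. Hence this term and each of its partial derivatives are $O(|J|^{-5/2})$ on compact sets, uniformly in $\gamma$. So the sum $S$ is smooth and invariant, and may be differentiated termwise.

As $y\to\infty$, the terms with $c\ne0$ contribute $O(y^{3/2}|\eta|)$, and the remaining term tends to $1$ by (8). Thus $S\to1$, uniformly in $x$.

Put $\varphi=q^{1/24}/\eta$, which has period $1$. By (8), there is a constant $K$ with
$$
\partial_{\bar\tau}(\eta\delta)=Ky^{1/2}\,\eta\,\overline{q^{1/24}}=Ky^{1/2}|\eta|^2\,\overline\varphi .
$$
Since $y^{1/2}|\eta|^2$ is invariant, it follows that
$$
\partial_{\bar\tau}S=Ky^{1/2}|\eta|^2\,\overline W,\qquad\text{where}\quad W=\sum_\gamma\varphi|_2\gamma .
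$$
The terms of $W$ are holomorphic and bounded by $|J|^{-5/2}/|\eta(\tau)|$. So $W$ is holomorphic, has weight $2$, and is $O(|q|^{-1/24})$ as $y\to\infty$. As $W$ has period $1$, this bound makes it holomorphic at $q=0$. Therefore $W\in M_2=0$. Hence $S$ is holomorphic, so $S\in M_0=\mathbb C$ and $S=1$. ∎

**Lemma 3.** *For $b>1$,*
$$
\sum_{r=0}^\nu\lambda_{2r}\,b^{k-2r}\int_0^\infty u^{(r)}(t)\,e^{-b^2t}\,t^{k-2}\,dt=\frac{(k-2)!\,Q(b,1)}{(b^2-1)^{k-1}} .
$$

*Proof.* The series $u^{(r)}$ has terms $t^{\alpha-1}/\Gamma(\alpha)$, where $\alpha=m+\frac52-r$ and $m\ge0$. Since $\alpha+k-2>0$ and $k$ is even, Euler's integral gives, for $w>1$,
$$
\int_0^\infty\frac{t^{\alpha-1}}{\Gamma(\alpha)}\,e^{-wt}\,t^{k-2}\,dt=\Bigl(\frac d{dw}\Bigr)^{k-2}w^{-\alpha}.
$$
We may sum over $m$, because all but finitely many integrands are positive. The geometric series $\sum_m w^{-\alpha}$ equals $w^{r-3/2}/(w-1)$. So the left side of the lemma is
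$$
\Bigl(\frac d{dw}\Bigr)^{k-2}\ \frac{w^{-3/2}\,G(b,w)}{w-1}\ \Bigg|_{w=b^2}.
$$
By (3) with $z=\sqrt w$, the difference $w^{-3/2}G(b,w)-Q(b,w)$ vanishes to order $k-1$ at $w=b^2$. We may therefore replace the numerator by $Q(b,w)$. We may then replace it by $Q(b,1)$, because $\frac{Q(b,w)-Q(b,1)}{w-1}$ is a polynomial in $w$ of degree less than $k-2$. Differentiating $Q(b,1)/(w-1)$ gives the result. ∎

## 5. Proof of the theorem

Let $F=[1/\eta,\eta]$. The terms $p(m)q^{m-1/24}$ of $1/\eta$ and $(-1)^hq^{(6h+1)^2/24}$ of $\eta$ contribute
$$
(-1)^h\,p(m)\,G(6h+1,\,1-24m)\,q^{m+\omega(h)}
$$
to $F$. If $n=m+\omega(h)$, then $1-24m=(6h+1)^2-24n$. So by (4),
$$
F=\sum_{n\ge0}\Bigl(\sum_{h\in\mathbb Z}(-1)^hg_\nu(n,h)\,p(n-\omega(h))\Bigr)q^n. \tag{9}
$$
Lemma 1 gives $F|_k\gamma=[\varepsilon_\gamma^{-1}/\eta,\ \varepsilon_\gamma\eta]=F$. Thus $F\in M_k$, and its constant term is $\binom{k-2}{\nu-2}$ by (5). We claim that $\langle F,f\rangle=D_f$ for each $f$.

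**Unfolding.** Dividing the identity of Lemma 2 by $\eta$ gives $1/\eta=\sum_\gamma\varepsilon_\gamma\,\delta|_{-1/2}\gamma$. Since $\varepsilon_\gamma\eta=\eta|_{1/2}\gamma$, termwise differentiation and Lemma 1 give $F=\sum_\gamma[\delta,\eta]|_k\gamma$. Therefore
$$
\langle F,f\rangle=\int_0^\infty\!\!\int_0^1[\delta,\eta]\;\overline f\;y^{k-2}\,dx\,dy, \tag{10}
$$
provided that the right side converges absolutely.

The operator $\partial$ annihilates $\overline{q^{1/24}}$, so $(-\partial)^r\delta=\overline{q^{1/24}}\,u^{(r)}(t)$. (Mertens [M] uses the same device.) To check convergence, we use three bounds, valid for all $t>0$ and $0\le r,s\le\nu$:
$$
u^{(r)}(t)\ll t^{3/2-r}e^{2t},\qquad \partial^s\eta\ll t^{-s-1/4},\qquad f\ll t^{-\nu}e^{-3t}. \tag{11}
$$
The first holds because $1/|\Gamma(m+\frac52-r)|\ll2^m/m!$. The second follows from $\eta\ll y^{-1/4}$ by Cauchy's estimate on a disc of radius $y/2$. The third combines $f\ll y^{-\nu}$ with $f\ll|q|=e^{-12t}$ for $y\ge1$. So the integrand in (10) is $O(t^{-3/4}e^{-t})$, and (10) holds.

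**Evaluation.** We have
$$
[\delta,\eta]=\overline{q^{1/24}}\,\sum_{b\ge1}\chi(b)\,q^{b^2/24}\sum_{r=0}^\nu\lambda_{2r}\,b^{k-2r}u^{(r)}(t).
$$
Multiply by $\overline f=\sum_N a_f(N)\overline{q^N}$ and integrate over $x$. Only the terms with $b^2=24N+1$ survive, and each carries the factor $|q^{b^2/24}|^2=e^{-b^2t}$. Hence
$$
\langle F,f\rangle=\left(\frac6\pi\right)^{k-1}\sum_{b\ge5}A_f(b)\sum_{r=0}^\nu\lambda_{2r}\,b^{k-2r}\int_0^\infty u^{(r)}(t)\,e^{-b^2t}\,t^{k-2}\,dt .
$$
The interchange of sum and integral is justified by (1), since (11) gives
$$
b^{k-2r}\int_0^\infty|u^{(r)}(t)|\,e^{-b^2t}\,t^{k-2}\,dt\ll b^{k-2r}(b^2-2)^{r-k-1/2}\ll b^{-k-1}.
$$
Lemma 3 and (7) now give $\langle F,f\rangle=D_f$, as claimed.

**Conclusion.** By orthogonality,
$$
F=\binom{k-2}{\nu-2}E_k+\sum_f\frac{D_f}{\langle f,f\rangle}\,f .
$$
Comparing the coefficient of $q^n$ with (9), we find for $n\ge1$ that
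$$
\sum_{h\in\mathbb Z}(-1)^hg_\nu(n,h)\,p(n-\omega(h))=-\frac{4\nu}{B_{2\nu}}\binom{2\nu-2}{\nu-2}\sigma_{2\nu-1}(n)+\operatorname{Tr}_{2\nu}(n).
$$
Move the terms with $h\ne0$ to the right side and divide by $g_\nu(n,0)$, which is nonzero by §3. This proves the theorem. ∎

**Remark.** Let $P_N=\sum_\gamma q^N|_k\gamma$ be the classical Poincaré series. Then $P_0=E_k$, and for $N\ge1$ the series $P_N$ is a cusp form with $\langle P_N,f\rangle=(k-2)!\,(4\pi N)^{1-k}a_f(N)$. By (5) and (7), the theorem is therefore equivalent to
$$
\sum_{\substack{b\ge1\\ \gcd(b,6)=1}}\ \sum_{m\ge0}\chi(b)\,G(b,1-24m)\,p(m)\,q^{m+(b^2-1)/24}=\sum_{\substack{b\ge1\\ \gcd(b,6)=1}}\chi(b)\,Q(b,1)\,P_{(b^2-1)/24}.
$$
The right side converges in the finite-dimensional space $M_k$ by (1). The even part of the polynomial (3) appears on the left, and its odd part appears on the right.

## References

[BCO] K. Bringmann, W. Craig and K. Ono, *Ramanujan's partition generating functions modulo $\ell$*, arXiv:2506.06101.

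[BF] J. H. Bruinier and J. Funke, *On two geometric theta lifts*, Duke Math. J. 125 (2004), 45–90.

[BTY] T. Bhowmik, W.-L. Tsai and D. Ye, *Euler-type recurrences for $t$-color and $t$-regular partition functions*, arXiv:2412.14344.

[C] H. Cohen, *Sums involving the values at negative integers of $L$-functions of quadratic characters*, Math. Ann. 217 (1975), 271–285.

[CS] H. Cohen and F. Strömberg, *Modular Forms: A Classical Approach*, Graduate Studies in Mathematics 179, Amer. Math. Soc., 2017.

[GOSS] K. Gomez, K. Ono, H. Saad and A. Singh, *Pentagonal number recurrence relations for $p(n)$*, arXiv:2411.16968.

[M] M. H. Mertens, *Eichler–Selberg type identities for mixed mock modular forms*, arXiv:1404.5491.

[PW] W. de Azevedo Pribitkin and B. Williams, *Short proof of Rademacher's formula for partitions*, preprint, 2018.

[RS] W. Raji and H. Saad, *Euler-type recurrence relations for partition functions with congruence conditions*, arXiv:2607.28245.

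[Z] D. Zagier, *Modular forms and differential operators*, Proc. Indian Acad. Sci. Math. Sci. 104 (1994), 57–75.
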